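\documentclass[reqno]{amsart}

\usepackage{amssymb}
\usepackage[colorlinks,urlcolor=blue,citecolor=blue]{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{conjecture}[theorem]{Conjecture}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\DeclareMathOperator{\IM}{Im}
\DeclareMathOperator{\CT}{CT}
\DeclareMathOperator{\Frac}{Frac}
\DeclareMathOperator{\Spec}{Spec}
\newcommand{\id}{{\rm id}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}

\begin{document}
\title[Images of locally finite derivations and $\E$-derivations]{Images of locally finite derivations and $\E$-derivations of polynomial algebras in any number of variables}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
This paper settles the LFED conjecture for polynomial algebras over a field of characteristic zero. We prove that it is true in at most three variables and false in four or more. We also prove it for every finitely generated domain of dimension at most two, and disprove it for the three-dimensional coordinate ring of $\mathrm{SL}_2$. Both positive results extend the theorems of van den Essen, Wright and Zhao and of Jia, Du and Tian on polynomial algebras in two variables.
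\end{abstract}
\maketitle

\section{Introduction}

The interest in images of derivations comes from the Jacobian conjecture. Let $K$ be a field of characteristic $0$. Van den Essen, Wright and Zhao~\cite{EWZ} restated the two-dimensional Jacobian conjecture as the assertion that the images of certain derivations of $K[x,y]$ are Mathieu subspaces, and they verified this property for all locally finite derivations. Jia, Du and Tian~\cite{JDT} did the same for $\E$-derivations, that is, for the maps $\id-\phi$ with $\phi$ a $K$-algebra endomorphism. Here a linear map is called locally finite if every vector lies in a finite dimensional invariant subspace.

\begin{theorem}[\cite{EWZ,JDT}]\label{thold}
The image of every locally finite $K$-derivation or $K$-$\E$-derivation of $K[x,y]$ is a Mathieu subspace of $K[x,y]$.
\end{theorem}

Mathieu subspaces, also known as Mathieu-Zhao subspaces, are a generalization of ideals due to Zhao~\cite{Zhao10}. We need them only in commutative algebras.

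\begin{definition}
A subspace $M$ of a commutative $K$-algebra $B$ is a Mathieu subspace if, whenever $f,g\in B$ and $f^m\in M$ for all $m>0$, we have $gf^m\in M$ for all large $m$.
\end{definition}

Zhao~\cite{Zhao18} proposed that the conclusion of Theorem~\ref{thold} holds in every $K$-algebra $B$.

\begin{conjecture}[The LFED Conjecture]
If $\eta$ is a locally finite $K$-derivation or $K$-$\E$-derivation of $B$, then $\IM\eta$ is a Mathieu subspace of $B$.
\end{conjecture}

Besides $K[x,y]$, the conjecture is known for $K[x]$~\cite{ZhaoOne}, for Laurent polynomial algebras in at most two variables~\cite{ZhaoLaurent}, and for rational function fields and formal power series algebras~\cite{EZ}. Diagonal derivations and $\E$-derivations of polynomial algebras are treated in~\cite{EWZ,ES}.

In three variables the earlier results concern special classes of maps. Liu and Sun~\cite{LS} handled linear locally nilpotent derivations. Sun and Liu~\cite{SL} handled locally nilpotent derivations that have rank two or are homogeneous; see also Sun and Wang~\cite{SW} for two variables over certain one-dimensional domains. Tian, Du and Jia~\cite{TDJ} handled linear derivations and linear $\E$-derivations.

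On the negative side, several related conjectures were refuted in 2026, after Alp\"oge announced a counterexample to the Jacobian conjecture in dimension three. In particular, Long~\cite{LongSU,Long} disproved the Mathieu conjecture for $SU(2)$, and then for every nonabelian compact connected Lie group.

Our main result decides the LFED conjecture for all polynomial algebras.

\begin{theorem}\label{thmain}
Let $K$ be a field of characteristic $0$.
\begin{enumerate}
\item If $n\le3$, then the image of every locally finite $K$-derivation or $K$-$\E$-derivation of $K[x_1,\dots,x_n]$ is a Mathieu subspace.
\item If $n\ge4$, then the locally nilpotent derivation $D=x_1\partial_{x_3}+x_2\partial_{x_4}$ and the locally nilpotent $\E$-derivation $\id-\exp D$ of $K[x_1,\dots,x_n]$ have the same image, and this image is not a Mathieu subspace.
\end{enumerate}
\end{theorem}

A second result shows that Theorem~\ref{thold} depends only on the dimension of the plane. We use it to deal with noninvertible endomorphisms in Theorem~\ref{thmain}.

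\begin{theorem}\label{thsurf}
Let $K$ be a field of characteristic $0$. The LFED conjecture holds for every finitely generated commutative $K$-domain of Krull dimension at most $2$. It fails for the three-dimensional domain $K[x,y,u,v]/\langle xv-yu-1\rangle$.
\end{theorem}

The proofs do not use Theorem~\ref{thold}, and they require no classification of automorphisms or derivations. The main outside ingredients are the structure theory of locally nilpotent derivations in three variables and a theorem of Duistermaat and van der Kallen. The polynomial behind the negative statements is adapted from Long~\cite{Long}.

From now on $K$ has characteristic $0$ and $\bar K$ is its algebraic closure. Algebras are commutative and unital, and \emph{affine} means finitely generated over $K$. Endomorphisms preserve $1$; on a domain this excludes only $\phi=0$, for which $\id-\phi$ is surjective.

In Section~\ref{secdec} we describe $\IM\eta$ by means of a grading by an abelian group $\Gamma$ and a locally nilpotent derivation $D$ acting on the part $B_0$ of degree zero. Section~\ref{secfin} treats the case where $\Gamma$ is finite. Section~\ref{secideal} treats the case where $D(B_0)$ is an ideal of $B_0$, which in three variables covers every infinite $\Gamma$. Section~\ref{secex} contains the counterexample, and Section~\ref{secproof} puts the pieces together.

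\section{Decomposition of locally finite derivations and endomorphisms}\label{secdec}

The preimage of a Mathieu subspace under an algebra homomorphism is clearly a Mathieu subspace. Moreover, by~\cite[Lemma 2.5]{EWZ}, a subspace $M$ of $B$ is a Mathieu subspace as soon as $\bar K\otimes_KM$ is a Mathieu subspace of $\bar K\otimes_KB$. The first of these facts lets us pass from endomorphisms to automorphisms.

\begin{lemma}\label{lemfit}
Let $\phi$ be a locally finite endomorphism of a $K$-domain $B$, and let $N=\bigcup_{i>0}\ker\phi^i$. Then $N$ is a prime ideal and $\phi$ induces a locally finite automorphism $\bar\phi$ of $B/N$. If $\IM(\id-\bar\phi)$ is a Mathieu subspace, then so is $\IM(\id-\phi)$.
\end{lemma}

\begin{proof}
The ideal $N$ is the union of a chain of prime ideals, and $\phi^{-1}(N)=N$. So $N$ is prime, and $\bar\phi$ is injective and locally finite, hence bijective. If $\phi^i(b)=0$, then $b=(\id-\phi)(b+\phi(b)+\dots+\phi^{i-1}(b))$. Thus $\IM(\id-\phi)$ contains $N$ and is the preimage of $\IM(\id-\bar\phi)$.
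\end{proof}

Now let $B$ be an affine algebra. Suppose that either $\eta=\theta$ for a locally finite derivation $\theta$, or $\eta=\id-\theta$ for a locally finite automorphism $\theta$. We recall the standard Jordan decomposition in the form that we need.

The semisimple parts of $\theta$ on its finite dimensional invariant subspaces fit together to a linear map $\sigma$ of $B$, whose formation commutes with field extension. In $\bar K\otimes_KB$, the product of the generalized eigenspaces of $\theta$ for $\lambda$ and $\mu$ lies in the one for $\lambda+\mu$ (resp.\ $\lambda\mu$). Hence these spaces grade $\bar K\otimes_KB$ by the subgroup $\Gamma$ of $\bar K$ (resp.\ $\bar K^*$) generated by the eigenvalues, and $\sigma$ is a derivation (resp.\ an automorphism). The group $\Gamma$ is finitely generated because $B$ is affine, and we write it additively in both cases. It is finite if and only if $\sigma=0$ (resp.\ $\sigma$ has finite order). Put
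\[
\eta_s=\sigma,\quad D=\theta-\sigma\qquad
\big(\text{resp.}\quad\eta_s=\id-\sigma,\quad D=\log(\sigma^{-1}\theta)\big).
\]
Then $D$ is a locally nilpotent derivation commuting with $\sigma$ (see~\cite[\S1.3 and \S2.1]{Essen}). Finally, let $B_0=\ker\eta_s$. After extension to $\bar K$, the subalgebra $B_0$ becomes the component of degree $0$, and $\IM\eta_s$ becomes the sum of the other components. We call $\sigma,\Gamma,D,B_0$ the \emph{Jordan data} of $\eta$.

\begin{lemma}\label{lemjor}
We have $\IM\eta=\IM\eta_s\oplus D(B_0)=\IM\eta_s+\IM D$.
\end{lemma}

\begin{proof}
The decomposition $B=\IM\eta_s\oplus B_0$ is stable under $\eta$ and $D$. On the first summand $\eta_s$ is bijective, and $\eta-\eta_s$ is locally nilpotent and commutes with $\eta_s$. So $\eta$ is bijective there. On $B_0$ the map $\eta$ equals either $D$ or
\begin{equation}\label{eqexp}
\id-\exp D=-D\,(\id+D/2!+D^2/3!+\cdots),
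\end{equation}
and the last factor is bijective. Hence $\eta(B_0)=D(B_0)$.
\end{proof}

We next collect some facts on a nonzero locally nilpotent derivation $D$ of a domain $B\supseteq\Q$; see~\cite[Ch.~1]{Fre}. Let $A=\ker D$.
\begin{itemize}
\item Every divisor in $B$ of a nonzero element of $A$ lies in $A$. So $aB\cap A=aA$ for $a\in A$. If $B$ is a UFD, then $A$ is a UFD whose prime elements remain prime in $B$.
\item The \emph{plinth ideal} $A\cap\IM D$ of $A$ is nonzero. If $0\ne h=D(s)\in A$, then $B[h^{-1}]=A[h^{-1}][s]$ is a polynomial ring in $s$, on which $D=h\,d/ds$. In particular, $D$ is surjective if $1\in\IM D$.
\item The kernel, the image and the plinth ideal commute with localization at multiplicative subsets of $A\setminus\{0\}$.
\end{itemize}

\begin{lemma}\label{lemmin}
Suppose that $h=D(s)$ generates the plinth ideal, and let $p$ be a prime element of $A$ dividing $h$. Then $as-b\notin pB$ for all $a\in A\setminus pA$ and $b\in A$.
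\end{lemma}

\begin{proof}
If $as-b=ps'$ with $s'\in B$, then $D(s')=ah/p$ lies in $A\cap\IM D=hA$. This forces $p\mid a$.
\end{proof}

In three variables much more is known. Part (1) below is due to Miyanishi~\cite{Miy}, and part (2) to Bonnet~\cite{Bon} and Daigle and Kaliman~\cite[Theorem 1]{DK}; see also~\cite[Ch.~5]{Fre}.

\begin{theorem}\label{ththree}
Let $D$ be a nonzero locally nilpotent $K$-derivation of $B=K[x_1,x_2,x_3]$, with kernel $A$.
\begin{enumerate}
\item $A$ is a polynomial algebra in two variables over $K$.
\item $B$ is faithfully flat over $A$, and the plinth ideal of $D$ is principal.
\end{enumerate}
\end{theorem}

\section{The image of $\eta$ when $\Gamma$ is finite}\label{secfin}

Averaging over $\sigma$ turns a power into a sum of powers. This suggests the following strengthening of the Mathieu property.

\begin{definition}
A derivation $D$ of $B$ has the power sum property if, whenever $f_1,\dots,f_r\in B$ satisfy
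\begin{equation}\label{eqps}
f_1^m+\dots+f_r^m\in\IM D\quad\text{for all }m>0,
\end{equation}
we have $gf_i^m\in\IM D$ for each $g\in B$, each $i$ and all large $m$.
\end{definition}

\begin{lemma}\label{lemfin}
Let $\sigma,\Gamma,D,B_0$ be the Jordan data of $\eta$. If $\Gamma$ is finite and $D$ has the power sum property, then $\IM\eta$ is a Mathieu subspace.
\end{lemma}

\begin{proof}
If $\eta$ is a derivation, then $\eta=D$ and we take $r=1$. Otherwise $\sigma$ has finite order $r$. The map $\sum_{i=0}^{r-1}\sigma^i$ kills $\IM\eta_s$ and preserves $\IM D$. So if $f^m\in\IM\eta$ for all $m>0$, then $\sum_{i=0}^{r-1}\sigma^i(f)^m\in\IM D$ for all $m>0$ by Lemma~\ref{lemjor}. Hence $gf^m\in\IM D\subseteq\IM\eta$ for each $g$ and all large $m$.
\end{proof}

We shall establish the power sum property in two situations, and both rest on the next two lemmas. The first is known for $r=1$. Our proof extends the arithmetic proof of that case, which goes back to Boyarchenko (see~\cite{FPYZ}). Recall that the residue field of a finitely generated ring at a maximal ideal is finite.

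\begin{lemma}\label{lemmom}
Let $L$ be a field of characteristic $0$, let $a\ne b$ be elements of $L$, and let $f_1,\dots,f_r\in L[t]$. If $\sum_i\int_a^bf_i^m\,dt=0$ for all $m>0$, then $f_1=\dots=f_r=0$.
\end{lemma}

\begin{proof}
We may assume that $L$ is algebraically closed, $a=0$ and $b=1$. Suppose that some $f_i$ is nonzero. Let $d$ be the largest degree, and let $c_1,\dots,c_k$ be the leading coefficients of the $f_i$ of degree $d$. If $d=0$, then all power sums of the nonzero elements $c_i$ vanish, which contradicts Newton's identities.

Let $d>0$. Choose $e_i\in L$ with $e_i^d=c_i$, and a primitive $d$th root of unity $\zeta$. Let $\Lambda$ be the ring generated by the coefficients of the $f_i$, the $e_i^{\pm1}$, $\zeta$ and $1/(dk)$. Take a maximal ideal $\mathfrak p$ of $\Lambda$, and let its residue field have characteristic $p$ and order $q$. Since $\prod_{j=1}^{d-1}(1-\zeta^j)=d$ is a unit, $\zeta$ has order $d$ modulo $\mathfrak p$. So $m=(q-1)/d$ is a positive integer. Write $\sum_if_i^m=\sum_{j=0}^{q-1}a_jt^j$. For $j<q-1$ the rational number $q/(j+1)$ lies in $p\Z_{(p)}$. Therefore, modulo $\mathfrak p\Lambda_{\mathfrak p}$,
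\[
0=q\sum_i\int_0^1f_i^m\,dt=\sum_{j=0}^{q-1}\frac{q}{j+1}\,a_j\equiv a_{q-1}=\sum_{i=1}^ke_i^{q-1}\equiv k.
\]
This is impossible, because $k$ is a unit of $\Lambda$.
\end{proof}

\begin{lemma}\label{lemloc}
Let $D$ be a nonzero locally nilpotent derivation of a domain $R\supseteq\Q$. Suppose that its kernel $O$ is a discrete valuation ring with uniformizer $\pi$, that $R/\pi R$ is reduced, and that $1\notin\IM D$. Let $h=D(s)$ generate the plinth ideal. If $f_1,\dots,f_r\in R$ satisfy~\eqref{eqps}, then for each $i$:
\begin{enumerate}
\item $f_i\in\pi O[s]$;
\item for each $g\in R$ and each nonzero $c\in O$, we have $gf_i^m\in cD(R)$ for all large $m$.
\end{enumerate}
\end{lemma}

\begin{proof}
We have $h\in\pi O$ and $O[s]\subseteq R\subseteq O[\pi^{-1}][s]$. The field $\kappa=O/\pi O$ embeds in $R/\pi R$. Let $J$ be the kernel of the homomorphism $\kappa[t]\to R/\pi R$ that sends $t$ to the class of $s$. It is a proper radical ideal, and by Lemma~\ref{lemmin} it contains no polynomial of degree one. So $J$ is either zero or generated by a square-free polynomial of degree at least two. In both cases there are distinct $a,b\in\bar\kappa$ at which all elements of $J$ vanish.

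Suppose that (1) fails for some $i$. Then there is an $e\ge0$ such that $\pi^ef_i=g_i(s)$ for polynomials $g_1,\dots,g_r\in O[t]$ whose reductions $\bar g_i\in\kappa[t]$ are not all zero. Let $G_m\in O[t]$ be an antiderivative of $\sum_ig_i^m$, and write $\sum_if_i^m=D(b_m)$ with $b_m\in R$. Then
\[
D(G_m(s))=h\pi^{em}\sum_if_i^m=D(h\pi^{em}b_m).
\]
Hence $G_m(s)-c_m=h\pi^{em}b_m\in\pi R$ for some $c_m\in O$. Thus $\bar G_m-\bar c_m\in J$, and
\[
\sum_i\int_a^b\bar g_i^m\,dt=\bar G_m(b)-\bar G_m(a)=0\quad\text{for all }m>0.
\]
This contradicts Lemma~\ref{lemmom} and proves (1). As $g\in O[\pi^{-1}][s]$, it follows that $gf_i^m\in chO[s]=cD(O[s])$ for large $m$, which proves (2).
\end{proof}

The first situation includes all nonzero locally nilpotent derivations in three variables, by Theorem~\ref{ththree}.

\begin{theorem}\label{thufd}
Let $D$ be a nonzero locally nilpotent derivation of a UFD $B\supseteq\Q$. If the plinth ideal of $D$ is principal, then $D$ has the power sum property.
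\end{theorem}

\begin{proof}
Let $A=\ker D$, let $h=D(s)$ generate the plinth ideal, and let $h_0$ be the product of the distinct prime factors of $h$. Assume~\eqref{eqps}. For a prime factor $p$ of $h$, let $R$ be the localization of $B$ at $A\setminus pA$. Then $R/pR$ is a domain, and Lemma~\ref{lemloc} gives $f_i\in pA_{pA}[s]$. Since also $f_i\in A[h^{-1}][s]$, unique factorization in $A$ yields $f_i\in h_0A[s]$. Every $g\in B$ lies in $A[h^{-1}][s]$, so $gf_i^m\in hA[s]=D(A[s])$ for all large $m$.
\end{proof}

The second situation is that of an arbitrary surface. Here we must allow for multiple fibers and for the failure of normality. We use Seidenberg's theorem~\cite{Sei} that a derivation of a Noetherian domain containing $\Q$ preserves its normalization.

\begin{theorem}\label{thdimtwo}
Every nonzero locally nilpotent $K$-derivation $D$ of a two-dimensional affine domain $B$ has the power sum property.
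\end{theorem}

\begin{proof}
Assume~\eqref{eqps}, and let $f$ be one of the $f_i$. Put $A=\ker D$ and $F=\Frac A$, and choose $s\in B$ with $0\ne h=D(s)\in A$. The normalization $\tilde B$ of $B$ is finite over $B$, is contained in $F[s]$, and is stable under $D=h\,d/ds$. The kernel of $D$ on $\tilde B$ is the normal domain $\tilde A=\tilde B\cap F$. Since $F[s]$ is the localization of $B$ at $A\setminus\{0\}$, there is a nonzero $c\in hA$ with $c\tilde B\subseteq B$.

The field $F$ is a finite extension of $K(a)$ for any transcendental $a\in A$. By the Krull-Akizuki theorem~\cite[Theorem 11.7]{Mat}, $A$ and $\tilde A$ are Noetherian of dimension at most one. As $c\tilde A\subseteq A$, the ring $\tilde A$ is finite over $A$. The $A$-module $B/D(B)$ vanishes when $c$ is inverted, and only finitely many maximal ideals of $A$ contain $c$. So it suffices to prove the conclusion after localizing at one such ideal $\mathfrak m$.

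We therefore replace $A,B,\tilde A,\tilde B$ by their localizations at $A\setminus\mathfrak m$. Then $\tilde A$ has finitely many maximal ideals $\mathfrak n_1,\dots,\mathfrak n_l$, all lying over $\mathfrak m$. Let $O_j$ and $R_j$ be the localizations of $\tilde A$ and $\tilde B$ at $\tilde A\setminus\mathfrak n_j$. Each $O_j$ is a discrete valuation ring.

\emph{Step 1. For each $j$, either $1\in D(R_j)$ or}
\begin{equation}\label{eqsmall}
gf^m\in cD(R_j)\quad\text{for each $g\in R_j$ and all large $m$.}
\end{equation}
Let $\pi$ be a uniformizer of $O_j$. Let $e$ be a common multiple of the orders of $\pi$ at the height one primes of $R_j$ that contain it. Put $\pi'=\pi^{1/e}$, $F'=F(\pi')$ and $O'=O_j[\pi']$, so that $O'$ is a discrete valuation ring with uniformizer $\pi'$. Let $R'\subseteq F'[s]$ be the integral closure of $R_j$ in $F'(s)$. It is finite over $R_j$. It is also the normalization of $R_j[\pi']$, so it is stable under $h\,d/ds$. The kernel $R'\cap F'$ contains $O'$ but not $\pi^{-1}$, and hence equals $O'$.

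We claim that $\pi'$ has order one at every height one prime of $R'$ containing it; this is Abhyankar's lemma. Indeed, such a prime lies over a height one prime of $R_j$, at which $\pi$ has some order $k\mid e$. Adjoining $\pi^{1/k}$ amounts to adjoining a root of a unit. This extension is unramified and makes $\pi^{1/k}$ a uniformizer. The further extension by $\pi'$ is then an Eisenstein extension, which proves the claim. Since $R'$ is normal, it follows that $R'/\pi'R'$ is reduced.

The trace of $F'(s)$ over $F(s)$, divided by $e$, is an $R_j$-linear retraction $R'\to R_j$ commuting with $D$. So $1\in D(R')$ implies $1\in D(R_j)$. If $1\notin D(R')$, we apply Lemma~\ref{lemloc}(2) to $R'$ and then the retraction, and obtain~\eqref{eqsmall}.

\emph{Step 2.} Let $\Sigma$ be the set of $j$ such that $f$ is not nilpotent in $R_j/cR_j$. If $j\notin\Sigma$, then~\eqref{eqsmall} holds in both cases of Step 1, because $1\in D(R_j)$ implies $D(R_j)=R_j$. Hence, if $\Sigma$ is empty, then for $g\in B$ and large $m$ we have
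\[
gf^m\in cD(\tilde B)=D(c\tilde B)\subseteq D(B),
\]
as required. From now on assume that $\Sigma$ is not empty; we shall prove that $D(B)=B$. For $j\in\Sigma$, statement~\eqref{eqsmall} fails for $g=1$. So $R_j=O_j[t_j]$ with $D(t_j)=1$. The quotient of $R_j/cR_j$ by its nilradical is then $\kappa_j[t_j]$, where $\kappa_j$ is the residue field of $O_j$.

\emph{Step 3. We have $\Sigma=\{1,\dots,l\}$.} Consider the finite ring extension
\[
C=B/c\tilde B\ \subseteq\ \tilde B/c\tilde B=\prod_{j=1}^lR_j/cR_j,
\]
and the ideal $I$ of $C$ generated by all $D^k(f)$ with $k\ge0$. For $j\notin\Sigma$, the ideal $I$ maps into the nilradical of $R_j/cR_j$, since the nilradical of a $\Q$-algebra is stable under derivations. For $j\in\Sigma$, the image of $f$ in $\kappa_j[t_j]$ is nonzero, so some $D^k(f)$ is a unit of $R_j/cR_j$. Consequently the images in $\Spec C$ of $\bigcup_{j\in\Sigma}\Spec R_j/cR_j$ and $\bigcup_{j\notin\Sigma}\Spec R_j/cR_j$ are disjoint. They are closed and cover $\Spec C$. Thus $C$ contains the idempotent whose $j$th component is $1$ for $j\in\Sigma$ and $0$ otherwise.

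By the Chinese remainder theorem, this idempotent is the class of some $\varepsilon\in\tilde A$. Then $\varepsilon\in B+c\tilde B=B$, so $\varepsilon\in A$. We have $\varepsilon\in\mathfrak n_j$ exactly when $j\notin\Sigma$. As all $\mathfrak n_j$ lie over $\mathfrak m$ and $\Sigma$ is not empty, the assertion follows.

\emph{Step 4.} Now $D$ is surjective on every $R_j$, and hence on $\tilde B$ and on $c\tilde B$. It remains to show that $D$ is surjective on $C$. Let $P_j$ be the kernel of $C\to\kappa_j[t_j]$. The subring $C/P_j$ of $\kappa_j[t_j]$ is stable under $d/dt_j$, and $\kappa_j[t_j]$ is finite over it. So it contains a nonconstant polynomial, and therefore a polynomial $y$ of degree one. By integrality $D(y)$ is a unit of $C/P_j$, and $y_j=y/D(y)$ satisfies $D(y_j)=1$.

The intersection of the $P_j$ is nilpotent, so some product $P_{j_1}\cdots P_{j_k}$ is zero. Its partial products filter $C$ by $D$-stable ideals, and each successive quotient is a module over some $C/P_j$. Every element $w$ of such a quotient satisfies
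\[
w=D\Big(\sum_{i\ge0}\frac{(-1)^i}{(i+1)!}\,y_j^{i+1}D^i(w)\Big).
\]
So $D$ is surjective on each quotient, and hence on $C$.
\end{proof}

\section{The image of $\eta$ when $D(B_0)$ is an ideal of $B_0$}\label{secideal}

We first show that $\IM\eta$ is a Mathieu subspace whenever $D(B_0)$ is an ideal of $B_0$. Then we verify this condition for gradings of $K[x_1,x_2,x_3]$.

Write $z$ for the variables $z_1,\dots,z_d$, and $\CT$ for the constant term of a Laurent polynomial in $z$. The following theorem was proved over $\mathbb C$. It holds as stated because every finitely generated field of characteristic $0$ embeds in $\mathbb C$.

\begin{theorem}[Duistermaat and van der Kallen~\cite{DvdK}]\label{thdvdk}
Let $L$ be a field of characteristic $0$ and let $f\in L[z^{\pm1}]$. If $\CT(f^m)=0$ for all $m>0$, then $0$ is not in the convex hull of the exponents occurring in $f$.
\end{theorem}

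To allow torsion in the grading group, we need to pass from sums of powers to single powers. We do this with a familiar congruence of Lucas type.

\begin{lemma}\label{lemct}
Let $L$ be a field of characteristic $0$ and let $f_1,\dots,f_r\in L[z^{\pm1}]$. If $\sum_i\CT(f_i^m)=0$ for all $m>0$, then $\CT(f_i^m)=0$ for all $i$ and all $m>0$.
\end{lemma}

\begin{proof}
The hypothesis is inherited by $f_1^k,\dots,f_r^k$ for each $k>0$, so it suffices to show that all $c_i=\CT(f_i)$ vanish. Otherwise $S=\sum_ic_i^j\ne0$ for some $j>0$. Let $N$ be a positive integer bounding the absolute values of the entries of all exponents in the $f_i$. Reduce the ring generated by $1/S$, $1/N!$ and the coefficients of the $f_i$ modulo a maximal ideal. The residue field has $q>N$ elements. For $m=1+q+\dots+q^{j-1}$ we get
\[
\bar f_i(z)^m=\bar f_i(z)\bar f_i(z^q)\cdots\bar f_i(z^{q^{j-1}}).
\]
Suppose that exponents $\alpha_0,\dots,\alpha_{j-1}$ of $f_i$ satisfy $\sum_kq^k\alpha_k=0$. Then $q$ divides $\alpha_0$, so $\alpha_0=0$, and by induction all $\alpha_k$ vanish. Thus $\CT(\bar f_i^m)=\bar c_i^{\,j}$. Summing over $i$ gives $\bar S=0$, although $S$ is a unit.
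\end{proof}

\begin{theorem}\label{thgraded}
Let $K$ be algebraically closed, and let $R$ be a Noetherian $K$-algebra graded by a finitely generated abelian group $\Gamma$. Write $f_0$ for the component of degree $0$ of $f\in R$. Then $\{f\in R\mid f_0\in I\}$ is a Mathieu subspace of $R$ for every ideal $I$ of $R_0$.
\end{theorem}

\begin{proof}
The graded algebra $R/IR$ has $R_0/I$ as its component of degree $0$, so we may assume that $I=0$. Write $\Gamma=\Z^d\oplus\Gamma'$ with $\Gamma'$ finite. The group $H=\operatorname{Hom}(\Gamma',K^*)$ acts on $R$, with $\tau\in H$ multiplying $R_{(\alpha,\gamma)}$ by $\tau(\gamma)$. Let $f\mapsto\hat f$ be the homomorphism $R\to R[z^{\pm1}]$ that multiplies $R_{(\alpha,\gamma)}$ by $z^\alpha$. For all $f\in R$,
\[
f_0=\frac1{|H|}\sum_{\tau\in H}\CT\big(\widehat{\tau f}\big),
\]
and $\CT(\hat f)=0$ implies $f_0=0$.

Suppose that $(f^m)_0=0$ for all $m>0$, and let $g\in R$. Let $Q$ be a primary ideal of $R$ with radical $P$. Lemma~\ref{lemct}, applied to the $\widehat{\tau f}$ over $\Frac(R/P)$, shows that $\CT(\hat f^m)\in P$ for all $m>0$. By Theorem~\ref{thdvdk}, there is a real linear form $\ell$ that is at least $1$ on all exponents of $\hat f$ whose coefficients lie outside $P$.

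Over $R/Q$ we can therefore write $\hat f=f'+f''$, where $\ell\ge1$ on the exponents of $f'$, and $(f'')^e=0$ for some $e$. For $m\ge e$ we have
\[
\hat g\hat f^m=\sum_{i<e}\binom mi\hat g\,(f'')^i(f')^{m-i}\quad\text{in }(R/Q)[z^{\pm1}].
\]
When $m$ is large, $\ell$ is positive on all exponents on the right, so $\CT(\hat g\hat f^m)\in Q$. The zero ideal is a finite intersection of primary ideals. Hence $\CT(\hat g\hat f^m)=0$, and so $(gf^m)_0=0$, for all large $m$.
\end{proof}

\begin{corollary}\label{corideal}
Let $\sigma,\Gamma,D,B_0$ be the Jordan data of $\eta$ on an affine $K$-algebra $B$. If $D(B_0)$ is an ideal of $B_0$, then $\IM\eta$ is a Mathieu subspace.
\end{corollary}

\begin{proof}
Extend scalars to $\bar K$. By Lemma~\ref{lemjor} we then have $\IM\eta=\{f\mid f_0\in D(B_0)\}$, and Theorem~\ref{thgraded} applies.
\end{proof}

We turn to three variables. We need Gutwirth's theorem~\cite{Gut}: over an algebraically closed field, a $\Z$-graded polynomial algebra in two variables has a pair of homogeneous variables.

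\begin{theorem}\label{thideal}
Let $K$ be algebraically closed, and let $B=\bigoplus_{i\in\Z}B_i$ be a grading of the $K$-algebra $B=K[x_1,x_2,x_3]$ with $B\ne B_0$. If $D$ is a locally nilpotent $K$-derivation with $D(B_i)\subseteq B_i$ for all $i$, then $D(B_0)$ is an ideal of $B_0$.
\end{theorem}

\begin{proof}
We may assume that $0\ne D(B_0)\ne B_0$. Then $D(B_0)$ contains a nonzero element $h_1$ of $A=\ker D$, and $h_1\notin K$. The subalgebra $A$ is graded. By Theorem~\ref{ththree} and Gutwirth's theorem, $A=K[u,v]$ with $u,v$ homogeneous, and the plinth ideal has a generator $h$. As $h$ divides $h_1$, it is homogeneous. So $h=D(s)$ for a homogeneous $s$ with $\deg s=\deg h$.

Since $B\subseteq A[h^{-1}][s]$, all degrees occurring in $B$ lie in the group generated by $\deg u$ and $\deg v$. This group is thus nonzero, and after rescaling we may take it to be $\Z$. Because $h_1$ is nonconstant of degree $0$, the degrees of $u$ and $v$ are neither both positive nor both negative. We are free to interchange $u$ and $v$ and to reverse the sign of the grading. In this way we can arrange that
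\begin{equation}\label{eqdeg}
\deg u=a>0,\qquad\deg v=-b\le0,\qquad\gcd(a,b)=1,\qquad\deg s\le0.
\end{equation}
Only the last condition needs comment. If $b=0$, then $h$ divides $h_1\in K[v]$, so $\deg s=0$. If $b>0$ and $\deg s>0$, we perform both operations once more.

Let $p$ be a prime factor of $h$ that is not associated to $u$. We claim that the class $\bar s\in B/pB$ is transcendental over $\kappa=\Frac(A/pA)$. Suppose that it is algebraic, and note that $\bar s\notin\kappa$ by Lemma~\ref{lemmin}. Every homogeneous element of $A$ is a monomial times a polynomial in $u^bv^a$. So, up to a scalar, either $p=u^bv^a-\lambda$ with $\lambda\in K^*$, or $p=v$. In the first case put $w=\bar u^i\bar v^j$, where $i,j\in\Z$ and $ia-jb=1$. In the second case put $w=\bar u$. In both cases $\kappa=K(w)$, and $w$ has positive degree in the graded domain obtained from $B/pB$ by inverting all nonzero homogeneous elements. If an element of degree $0$ of this domain is algebraic over $K[w]$, then a homogeneous component of its equation shows that it is algebraic over $K$, and so it lies in $K$.

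In the first case $\deg w=1$, so $\bar sw^{-\deg s}\in K$. This contradicts $\bar s\notin\kappa$. In the second case the same contradiction arises if $\deg s=0$. If $\deg s<0$, then $\bar s^a\bar u^{-\deg s}\in K^*$, so $\bar u$ is a unit of $B/vB$. Then $uB+vB=B$, which contradicts the faithful flatness in Theorem~\ref{ththree}. The claim is proved.

Now write an element $f\in B$ as $\sum_kc_ks^k$ with $c_k\in A[h^{-1}]$, and let $e\in A$ be the least common denominator of the $c_k$. If a prime $p$ as above divided $e$, then $\sum_k(ec_k)s^k=ef\in pB$ would give a nontrivial equation for $\bar s$ over $A/pA$. Hence $B\subseteq K[u^{\pm1},v,s]$. By~\eqref{eqdeg}, a monomial $u^iv^js^k$ of degree $0$ with $j,k\ge0$ satisfies $ia=jb-k\deg s\ge0$. Therefore $B_0=A[s]_0$. It follows that $D(B_0)=(hA[s])_0$, which is an ideal of $A[s]_0=B_0$.
\end{proof}

\section{The image of $x\partial_u+y\partial_v$}\label{secex}

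In this section $B=K[x,y,u,v]$, $D=x\partial_u+y\partial_v$ and $\Delta=xv-yu$, so that $D(\Delta)=0$. Let $W_{i,j}$ be the space of polynomials that are homogeneous of degree $i$ in $x,y$ and of degree $j$ in $u,v$. Then $D(W_{i,j})\subseteq W_{i+1,j-1}$. With $z$ now a single variable, define a homomorphism $\psi:B\to K[t,z^{\pm1}]$ and a linear form $\mathcal L:B\to K$ by
\[
\psi(g)=g\Big(1,\frac{t-1}{z},z,t\Big),\qquad\mathcal L(g)=\CT\int_0^1\psi(g)\,dt.
\]
Note that $\psi(\Delta)=1$. We first determine the part of $\IM D$ that lies in $W_{d,d}$.

\begin{lemma}\label{lemL}
For $d>0$ we have $W_{d,d}\cap\IM D=D(W_{d-1,d+1})=W_{d,d}\cap\ker\mathcal L$.
\end{lemma}

\begin{proof}
The first equality follows from the bigrading. For a monomial $g=x^iy^ju^kv^l$ in $W_{d-1,d+1}$,
\[
\psi(D(g))=z^{k-j-1}\big(k(t-1)^jt^l+l(t-1)^{j+1}t^{l-1}\big).
\]
Its constant term in $z$ vanishes unless $k=j+1$. In that case $l=i+1$, and $\psi(D(g))$ is the derivative of $(t-1)^{j+1}t^{i+1}$, which vanishes at $0$ and $1$. So $\mathcal L$ vanishes on $D(W_{d-1,d+1})$.

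Since $B[x^{-1}]=K[x^{\pm1},y,\Delta][u]$, the kernel of $D$ lies in $K[x^{\pm1},y,\Delta]$. An element of the kernel that is homogeneous of degree $d+1$ in $u,v$ is therefore divisible by $\Delta^{d+1}$ in $B$. Hence $D$ is injective on $W_{d-1,d+1}$, and
\[
\dim D(W_{d-1,d+1})=d(d+2)=\dim W_{d,d}-1.
\]
As $\mathcal L(\Delta^d)=1$, the second equality follows.
\end{proof}

The polynomial $f$ below is a variant of the polynomial that Long uses for the Haar integral on $SU(2)$, and the evaluation of its moments follows his proof of~\cite[Theorem 3.1]{Long}. Lemma~\ref{lemL} is what turns these moments into a statement about $\IM D$.

\begin{theorem}\label{thex}
Let $f=-v(\Delta+xu)^2(y\Delta+x^2v)$. Then for all $m>0$,
\[
f^m\in\IM D\quad\text{and}\quad xuf^m\notin\IM D+(\Delta-1)B.
\]
\end{theorem}

\begin{proof}
We have $f\in W_{4,4}$, $\psi(xu)=z$, and
\[
\psi(f)=z^{-1}(1+z)\,w(1-w),\quad\text{where }w=(1+z)t.
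\]
Changing the variable of integration from $t$ to $w$ gives, for $k=0,1$,
\[
\mathcal L\big((xu)^kf^m\big)=\CT\Big(z^{k-m}(1+z)^{m-1}\int_0^{1+z}w^m(1-w)^m\,dw\Big).
\]
The integrand vanishes to order $m$ at $w=1$. So the integral is congruent modulo $z^{m+1}$ to
\[
\beta_m=\int_0^1w^m(1-w)^m\,dw=\frac{(m!)^2}{(2m+1)!}.
\]
Thus $\mathcal L((xu)^kf^m)$ is $\beta_m$ times the coefficient of $z^{m-k}$ in $(1+z)^{m-1}$. That is,
\[
\mathcal L(f^m)=0\quad\text{and}\quad\mathcal L(xuf^m)=\beta_m\ne0.
\]
By Lemma~\ref{lemL}, $f^m\in\IM D$.

Suppose that $xuf^m=D(g)+(\Delta-1)g'$ with $g,g'\in B$. Give $W_{i,j}$ the weight $i-j$. Then $xuf^m$ and $\Delta-1$ have weight $0$, and $D$ raises weights by $2$. So we may assume that $g$ has weight $-2$, that is, $g\in\sum_{d>0}W_{d-1,d+1}$. Lemma~\ref{lemL} and $\psi(\Delta)=1$ now give $\mathcal L(xuf^m)=0$, a contradiction.
\end{proof}

\section{Proofs of Theorems~\ref{thmain} and~\ref{thsurf}}\label{secproof}

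We begin with Theorem~\ref{thsurf}, since the main theorem depends on it.

\begin{proof}[Proof of Theorem~\ref{thsurf}]
Let $\eta$ be a locally finite derivation or $\E$-derivation of an affine domain $B$ with $\dim B\le2$. In the second case we may assume, by Lemma~\ref{lemfit}, that $\id-\eta$ is an automorphism. Let $\sigma,\Gamma,D,B_0$ be the Jordan data of $\eta$. If $D(B_0)=0$, then Corollary~\ref{corideal} applies. Otherwise choose $s\in B_0$ such that $h=D(s)\ne0$ and $D(h)=0$.

If $h$ is algebraic over $K$, then $h^{-1}\in K[h]$ and $D(s/h)=1$. So $D(B_0)=B_0$, and $\IM\eta=B$ by Lemma~\ref{lemjor}.

If $h$ is transcendental over $K$, then $h$ and $s$ are algebraically independent. So $\dim B=2$, and $\Frac B$ is a finite extension of $K(h,s)$. Since $h,s\in B_0$, the map $\sigma$ extends to a derivation or an automorphism of $\Frac B$ over $K(h,s)$. It is accordingly zero or of finite order. Thus $\Gamma$ is finite, and $\IM\eta$ is a Mathieu subspace by Theorem~\ref{thdimtwo} and Lemma~\ref{lemfin}.

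Finally, $x\partial_u+y\partial_v$ induces a locally nilpotent derivation of $K[x,y,u,v]/\langle\Delta-1\rangle$. By Theorem~\ref{thex}, its image is not a Mathieu subspace.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thmain}]
(1) By Theorem~\ref{thsurf} we need only consider $B=K[x_1,x_2,x_3]$. Extending scalars, we may assume that $K$ is algebraically closed. Let $\eta$ be a locally finite derivation or $\E$-derivation of $B$.

Suppose first that $\eta=\id-\phi$ for a noninjective endomorphism $\phi$. Then the prime ideal $N$ of Lemma~\ref{lemfit} is nonzero, so $\dim B/N\le2$. The result follows from that lemma and Theorem~\ref{thsurf}.

An injective locally finite endomorphism is an automorphism. So in all remaining cases $\eta$ has Jordan data $\sigma,\Gamma,D,B_0$, and there are three possibilities.

\emph{Case 1: $D=0$.} Corollary~\ref{corideal} applies.

\emph{Case 2: $D\ne0$ and $\Gamma$ is finite.} By Theorems~\ref{ththree} and~\ref{thufd}, $D$ has the power sum property. So Lemma~\ref{lemfin} applies.

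\emph{Case 3: $\Gamma$ is infinite.} Choose a nonzero homomorphism $\Gamma\to\Z$. It induces a $\Z$-grading of $B$ that is preserved by $D$. This grading is nontrivial, because $\Gamma$ is generated by degrees that occur in $B$. Let $B'\supseteq B_0$ be its component of degree $0$. By Theorem~\ref{thideal}, $D(B')$ is an ideal of $B'$. Since $D$ preserves the $\Gamma$-grading, $D(B_0)=B_0\cap D(B')$ is an ideal of $B_0$. So Corollary~\ref{corideal} applies.

(2) The two images coincide by~\eqref{eqexp}. Identify $x_1,x_2,x_3,x_4$ with $x,y,u,v$, and take $f$ as in Theorem~\ref{thex}. Then $f^m\in\IM D$ for all $m>0$. The substitution $x_5=\dots=x_n=0$ commutes with $D$, so an equation $x_1x_3f^m=D(g)$ in $n$ variables would give one in four variables. By Theorem~\ref{thex} there is no such equation for any $m>0$. Hence $\IM D$ is not a Mathieu subspace.
\end{proof}

\end{document}
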